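\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\px}{\partial_x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp decay and uniqueness]{Sharp decay and uniqueness properties for fifth and higher order nonlinear dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dispersive equations of odd order $n$ with a general polynomial nonlinearity. We find the optimal function $a(t)$ such that data in $L^2(\exp(a_0x_+^{n/(n-1)})dx)$ yield solutions in $L^2(\exp(a(t)x_+^{n/(n-1)})dx)$. For $n=5$ this replaces the constant $11(5/4)^5$ of Isaza, Linares and Ponce by the sharp value $(5/4)^5$. We also prove that two solutions coincide if their difference has such decay at two times which are further apart than an explicit threshold. This lowers the exponent $4/3+\epsilon$ of Dawson and Isaza to $n/(n-1)$. The threshold is exact for the class of linear equations to which the proof applies.
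\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior as $x\to+\infty$ of real solutions of
\begin{equation}\label{eq}
Lu+P(u,\px u,\dots,\px^pu)=0,\qquad L=\partial_t+(-1)^{j+1}\px^n,\qquad n=2j+1\ge3,
\end{equation}
where $p\le n-1$ and $P$ is a real polynomial whose monomials have degree at least two. We say that $P$ is of \emph{KdV type} if each monomial carries at most $n-2$ derivatives in total. Examples are the equations of the KdV hierarchy and the fifth order models
\begin{equation}\label{model}
\partial_tu-\px^5u+c_1u\,\px^3u+c_2\,\px u\,\px^2u+c_3u^2\px u=0.
\end{equation}
Kenig, Ponce and Vega \cite{KPV} proved that the initial value problem for \eqref{eq} is locally well posed in weighted Sobolev spaces of high order. In particular, Schwartz data give smooth local solutions.

The fundamental solution of $L$ decays on the right like $\exp(-c\,t^{-1/(n-1)}x^\rho)$, where
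\[
\rho=\frac n{n-1}.
\]
Isaza, Linares and Ponce showed that decay of this order persists for the KdV equation \cite{ILP3}, and the optimal rate for that equation was obtained by Isaza and Le\'on \cite{IL}. Our starting point is the fifth order result of \cite{ILP}. There it is proved, for $p=3$ and $P$ affine in $\px^3u$, that $u(0)\in L^2(e^{a_0x_+^{5/4}}dx)$ implies $u(t)\in L^2(e^{a(t)x_+^{5/4}}dx)$ with
\begin{equation}\label{old}
a(t)=a_0\,(1+k\,a_0^4\,t)^{-1/4},\qquad k=11\,(5/4)^5 .
\end{equation}
The solution is taken in $H^4$ for \eqref{model} and in $H^{10}$ otherwise. Similar bounds are given for the difference of two solutions with polynomial decay.

In the opposite direction, Escauriaza, Kenig, Ponce and Vega \cite{EKPV} proved that two solutions of the KdV equation coincide if their difference belongs to $L^2(e^{ax_+^{3/2}}dx)$ at $t=0$ and $t=1$, with $a$ large enough. Dawson \cite{D} for $n=5$ and Isaza \cite{I} for $n\ge5$ obtained the analogous statement, with exponent $\rho$ and an unspecified large $a$, when $p\le j$. For nonlinearities with more derivatives, such as \eqref{model} and those of the KdV hierarchy, they need the weight $e^{x_+^{4/3+\epsilon}}$. All these theorems assume polynomial decay of both solutions. Whether $4/3$ can be replaced by $5/4$ for $n=5$, $p=3$ is posed as an open problem in \cite[Remark (iii)]{ILP}.

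We shall obtain the sharp exponent and the sharp constants in both questions. We work with solutions $u\in C([0,T]:H^s(\R))$ in any one of the following settings.
\begin{itemize}
\item[(a)] $n=5$, $p\le3$ and $s=7$. One may take $s=6$ if $P$ is affine in $\px^3u$, and $s=4$ if $P$ is of KdV type.
\item[(b)] $n$ is arbitrary, $p\le j$ and $s=n$.
\item[(c)] $n$ and $p$ are arbitrary, $s=2n$ (or $s=n+1$ if $P$ is of KdV type), and
\begin{equation}\label{moment}
\sup_{[0,T]}\int x_+^4\,u^2(x,t)\,dx<\infty .
\end{equation}
\end{itemize}
Define
\begin{equation}\label{const}
\kappa=\Big(\sin\frac\pi{n-1}\Big)^{1-n},\quad \gamma=\frac{n^n}{(2n-2)^{n-1}},\quad k=\gamma\kappa,\quad
a(t)=\frac{a_0}{(1+k\,a_0^{n-1}t)^{1/(n-1)}} .
\end{equation}
For $n=5$ one has $\kappa=4$ and $k=(5/4)^5$.

\begin{theorem}\label{T1}
Let $u\in C([0,T]:H^s(\R))$ solve \eqref{eq}, with $n,P,s$ as in {\rm(a)}, {\rm(b)} or {\rm(c)}. Condition \eqref{moment} is not assumed. If $u(0)\in L^2(e^{a_0x_+^\rho}dx)$ with $a_0>0$, then
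\[
\sup_{[0,T]}\int e^{a(t)x_+^\rho}\,u^2(x,t)\,dx<\infty,
\]
with $a(t)$ as in \eqref{const}.
\end{theorem}

This rate cannot be improved for any nonlinearity, at any time.

\begin{theorem}\label{T2}
For each $n$ and $a_0>0$ there is a real Schwartz function $u_0\in L^2(e^{a_0x_+^\rho}dx)$ with the following property. For every $P$, any solution as in Theorem \ref{T1} with $u(0)=u_0$ satisfies
\[
u(t)\notin L^2(e^{ax_+^\rho}dx)\qquad\text{for all } t\in[0,T]\text{ and all } a>a(t).
\]
\end{theorem}

In the next two theorems $u_1,u_2$ are solutions of \eqref{eq}, both in the same setting (a), (b) or (c), and $w=u_1-u_2$.

\begin{theorem}\label{T3}
Let $w(0)\in L^2(e^{a_0x_+^\rho}dx)$ with $a_0>0$. Let $a_\epsilon(t)$ be the function in \eqref{const} with $k+\epsilon$ in place of $k$. Then for every $\epsilon>0$
\[
\sup_{[0,T]}\int e^{a_\epsilon(t)x_+^\rho}\,w^2(x,t)\,dx<\infty .
\]
One may take $\epsilon=0$ in setting {\rm(c)}, and also whenever one of the two solutions satisfies
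\begin{equation}\label{point}
|\px^lu(x,t)|\le C\,x^{-p/(n-1)},\qquad x\ge1,\quad 0\le t\le T,\quad 0\le l\le p .
\end{equation}
\end{theorem}

For $a_0,a_1>0$ and $j$ even we set
\begin{equation}\label{Tstar}
T_*(a_0,a_1)=\frac1\gamma\ \min_{0<\vartheta<\frac\pi{n(n-1)}}\ \frac{a_0^{1-n}\cos^n\vartheta+a_1^{1-n}\cos^n(\vartheta+\pi/n)}{\cos n\vartheta}.
\end{equation}
For $j$ odd we interchange $a_0$ and $a_1$ on the right hand side. The minimum is attained; see the proof of Theorem \ref{T5}.

\begin{theorem}\label{T4}
If
\begin{equation}\label{two}
w(0)\in L^2(e^{a_0x_+^\rho}dx),\qquad w(T)\in L^2(e^{a_1x_+^\rho}dx),
\end{equation}
and $T>T_*(a_0,a_1)$, then $w\equiv0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n=3$ or $n=5$. If $w(0)\ne0$ vanishes for large positive $x$, then for every $t\in(0,T]$
\[
\sup\{a:\ w(t)\in L^2(e^{ax_+^\rho}dx)\}=(kt)^{-1/(n-1)} .
\]
\end{corollary}

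The difference $w$ solves a linear equation
\begin{equation}\label{lin}
Lw+\sum_{l=0}^pb_l(x,t)\,\px^lw=0,\qquad w\in C([0,T]:H^{s_0}(\R)),\quad s_0=\max\{2j,p+1\},
\end{equation}
with $w$ and $b_l$ real. Call a positive function $m\in C^\infty(\R)\cap L^1(\R)$ an \emph{envelope} if $|m^{(d)}|\le C_d\,m$ for all $d$. Envelopes are bounded. Call the coefficients \emph{admissible} if there is an envelope $m$ such that for each $l$, uniformly in $t$:
\begin{itemize}
\item[(H1)] $\px^db_l$ is bounded for $0\le d\le(l-j)_+$, and $b_l^2\le Cm$ if $l>j$.
\item[(H2)] $|\px^db_l|\le C\,m^{(l-d)/2j}$ on $x\ge0$ for $0\le d\le(l-j)_+$. If $l$ is odd and $\px b_l$ is bounded, this range of $d$ may be replaced by $1\le d\le\max\{1,l-j\}$.
\end{itemize}

\begin{theorem}\label{T5}
If $T>T_*(a_0,a_1)$, every solution of \eqref{lin} with admissible coefficients which satisfies \eqref{two} is zero. If $0<T\le T_*(a_0,a_1)$, there is a nonzero solution $w\in C([0,T]:H^\infty(\R))$ of
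\[
Lw+b_1\px w+b_0w=0
\]
which satisfies \eqref{two}. Here $b_0,b_1$ are real and smooth, bounded with all their derivatives, and zero for large positive $x$. In particular they are admissible.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item[(i)] Theorems \ref{T1} and \ref{T3} contain Theorems 1.1--1.4 of \cite{ILP}, now with $k=(5/4)^5$ and $\epsilon=0$. Indeed, the weighted hypotheses made there for differences imply \eqref{point} by interpolation.
\item[(ii)] Theorem \ref{T4} answers the question of \cite[Remark (iii)]{ILP}, with no decay assumption on $u_1$ or $u_2$. The question is stated for solutions in $H^6\cap L^2(|x|^3dx)$. Setting (a) contains this class when $P$ is affine in $\px^3u$; for the other polynomials it asks for $H^7$ instead. Theorem \ref{T4} also contains Theorems I and II of \cite{I}, and for $n=3$ it gives an explicit constant in the theorem of \cite{EKPV}.
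\item[(iii)] The threshold $T_*$ is sharp in the same sense as the Hardy uncertainty principle of \cite{EKPVh}, that is, in a class of linear equations with variable coefficients. For a fixed polynomial $P$ we prove its sharpness only in the limiting case of Corollary \ref{cor}. We do not know whether $\epsilon=0$ is always allowed in Theorem \ref{T3}.
\end{itemize}
\end{remarks}

To justify our computations we need a qualitative version of Kato's theorem on exponential weights \cite{K}. Related versions appear in \cite{ILP} and \cite{I}.

\begin{theorem}\label{T6}
Let $w$ be either
\begin{itemize}
\item[(i)] a solution of \eqref{lin} with admissible coefficients, or
\item[(ii)] a solution of \eqref{eq} in $C([0,T]:H^s(\R))$, with $s$ as in {\rm(c)} but without \eqref{moment}.
\end{itemize}
If $e^{\beta x}w(0)\in L^2$ for all $\beta>0$, then $e^{\beta x}\px^lw\in L^\infty([0,T]:L^2\cap L^\infty)$ for all $\beta>0$ and $l<s_0$.
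\end{theorem}

Theorems \ref{T1} and \ref{T3} come from exact estimates for the weights $e^{\beta x}$, which are then integrated in $\beta$. Such superpositions were used for Schr\"odinger equations in \cite{EKPVm}. For Theorem \ref{T4} we prove a local Carleman estimate by the classical commutator method (see \cite{H}, \cite{Is}). Its weight has extra convexity where the coefficients are large, and this removes the restriction to the exponent $4/3$. We then compare the true decay rate of $w$ with explicit barriers, as in the theory of viscosity solutions \cite{CIL}.

Section 2 contains the weights and the barriers. Theorems \ref{T1}--\ref{T3} are proved in Section 3, and Theorems \ref{T4} and \ref{T5} in Section 4. Section 5 contains the proof of Theorem \ref{T6}, which does not depend on Sections 3 and 4. We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\langle x\rangle=(1+x^2)^{1/2}$ and $Q_\nu=[\nu,\nu+1]$.

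\section{Construction of weights}

\noindent\underline{Exponential weights}
\vskip5pt

Let $q(\xi)=-\im(\xi+i)^n$. This is an even polynomial with leading term $-n\xi^{2j}$. For $n=5$ it equals $4-5(\xi^2-1)^2$. If $\xi=\tan\vartheta$, $|\vartheta|<\pi/2$, then $\xi+i=ie^{-i\vartheta}/\cos\vartheta$, so that
\begin{equation}\label{q}
q(\xi)=(-1)^{j+1}\frac{\cos n\vartheta}{\cos^n\vartheta},\qquad q'(\xi)=(-1)^jn\,\frac{\sin(n-1)\vartheta}{\cos^{n-1}\vartheta}.
\end{equation}
The critical points are $\vartheta=\nu\pi/2j$, $|\nu|<j$, with values $(-1)^{j+1+\nu}\cos^{-2j}\vartheta$. Hence
\[
\max_\R q=\kappa .
\]

For $F>0$ put
\[
\ell_F(x)=\sup_{\beta>0}\,(\beta x-F\beta^n)=\tfrac12(\gamma F)^{-1/(n-1)}x_+^\rho ,
\]
and let $\ell_0(x)=+\infty$ for $x>0$. From now on
\[
A=a_0^{1-n}/\gamma,\qquad B=a_1^{1-n}/\gamma .
\]
Thus $2\ell_{A+\kappa t}(x)=a(t)x_+^\rho$ and $2\ell_B(x)=a_1x_+^\rho$. By the definition of $\ell_F$,
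\begin{equation}\label{young}
\|e^{\beta x}f\|\le e^{F\beta^n}\|e^{\ell_F}f\|,\qquad\beta>0 .
\end{equation}

\begin{lemma}\label{Lap}
Fix $\beta_0\ge1$ and let
\[
\omega_F(x)=\int_{\beta_0}^\infty e^{2\beta x-2F\beta^n}\beta^{n/2-1}\,d\beta .
\]
Uniformly for $F$ in compact subsets of $(0,\infty)$, one has $\omega_F\le Ce^{2\ell_F}$ on $\R$ and $\omega_F\ge C^{-1}e^{2\ell_F}$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Only large positive $x$ need be considered. Write $x=nF\beta_x^{n-1}$ and $\beta=\beta_xr$. Then
\[
e^{-2\ell_F(x)}\omega_F(x)=\beta_x^{n/2}\int_{\beta_0/\beta_x}^\infty e^{-2F\beta_x^n(r^n-nr+n-1)}\,r^{n/2-1}\,dr .
\]
On $r\ge0$ the function $r^n-nr+n-1$ is at least $c(r-1)^2$, and near $r=1$ it is at most $C(r-1)^2$. So the integral is comparable to $\beta_x^{-n/2}$.
\end{proof}

\noindent\underline{Envelopes}
\vskip5pt

We shall use the identity, obtained by integration by parts,
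\begin{equation}\label{kato}
2(-1)^j\int\varphi f\,\px^nf=-n\int\varphi'(\px^jf)^2+\sum_{\alpha<j}c_\alpha\int\varphi^{(n-2\alpha)}(\px^\alpha f)^2,
\end{equation}
and the interpolation inequality
\begin{equation}\label{interp}
\|\px^\alpha f\|_{L^\infty(Q_\nu)}\le C\,\|f\|_{L^2(Q_\nu)}^{1-(\alpha+1/2)/s}\,\|f\|_{H^s(Q_\nu)}^{(\alpha+1/2)/s},\qquad\alpha\le s-1 .
\end{equation}

\begin{lemma}\label{adm}
In each of the settings {\rm(a)}, {\rm(b)}, {\rm(c)}, the difference $w=u_1-u_2$ solves \eqref{lin} with admissible coefficients. In setting {\rm(c)} one also has
\begin{equation}\label{bdecay}
|b_l(x,t)|\le C\,x^{-l/2j},\qquad x\ge1,\quad 0\le l\le p .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be either solution. Take $\chi\in C_c^\infty(-1,2)$ with $\chi\ge0$ and $\chi=1$ on $[0,1]$, and put $\chi_\nu=\chi(\cdot-\nu)$. We claim that
\[
\Big|\frac d{dt}\int\chi_\nu\,(\px^{s-j}u)^2\Big|\le C\,\|u(t)\|_{H^s(\nu-1,\nu+2)}^2 .
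\]
For the linear part of the equation this is \eqref{kato}. The nonlinear part contributes
\[
\pm2\int\px^{s-2j}P\;\px^j(\chi_\nu\px^{s-j}u).
\]
This obeys the same bound, because $s-2j\le s-p$ and $H^{s-p}(\nu-1,\nu+2)$ is an algebra. The computation is justified by mollifying in $x$.

Integrating in $t$ and summing in $\nu$, we see that the numbers $m_\nu=\sup_t\|u(t)\|^2_{H^{s-j}(Q_\nu)}$ are summable; the derivatives of order below $s-j$ are handled in the same way. Now $\sum_\nu m_\nu e^{-\langle x-\nu\rangle}$ is an envelope, unless it vanishes, and so is $\langle x\rangle^{-1-\delta}$ for $\delta>0$. By Sobolev's inequality, for any $\delta>0$ there is therefore an envelope with
\begin{equation}\label{env}
m\ge\langle x\rangle^{-1-\delta},\qquad|\px^\alpha u_1|^2+|\px^\alpha u_2|^2\le m\quad\text{for }\alpha\le s-j-1 .
\end{equation}

Let $b_l$ be the average of $\partial P/\partial(\px^lu)$ over the segment joining $u_2$ to $u_1$. Then \eqref{lin} holds. Each $b_l$ is a polynomial without constant term in the derivatives of $u_1,u_2$ of order at most $p$. If $P$ is of KdV type, only orders at most $n-2-l$ occur. If $p=3$ and $P$ is affine in $\px^3u$, only orders at most $2$ occur in $b_3$.

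In each of the three cases of (a) it follows that
\[
|b_2|+|b_3|+|\px b_3|\le Cm^{1/2},\qquad|b_0|+|b_1|+|\px b_1|\le C .
\]
This gives (H1) and (H2), using the second range of $d$ for $l=1,3$. In (b) we have $|b_l|\le Cm^{1/2}\le Cm^{l/2j}$, which suffices.

In (c), condition (H1) follows from \eqref{env} and Sobolev's inequality. By \eqref{moment} and \eqref{interp}, both solutions satisfy $|\px^\alpha u|\le C\langle x\rangle^{-(2s-2\alpha-1)/s}$ for $x\ge0$ and $\alpha\le s-1$. Hence $|\px^db_l|\le C\langle x\rangle^{-e}$ for $x\ge0$ and $d\le(l-j)_+$, where
\[
e=\frac{2j-d+3/2}{2j+1}\ \text{ if } s=2n,\qquad e=\frac{2(l-d)+5}{2j+2}\ \text{ for KdV type and } s=n+1 .
\]
In both cases $e>(l-d)/2j$. This gives \eqref{bdecay}, and (H2) if $\delta$ is small.
\end{proof}

\noindent\underline{Barriers}
\vskip5pt

\begin{lemma}\label{bar}
Let $0<\vartheta_1<\vartheta_2<\pi/(n-1)$ with $\vartheta_2-\vartheta_1<\pi/n$. Suppose that the values of $q$ at $\xi_1=\tan\vartheta_1$ and $\xi_2=\tan\vartheta_2$ are, in some order, $-\sigma_-<0$ and $\sigma_+>0$. Given $t_*\in\R$, there is a continuous function $(c,t)\mapsto\Phi_c(t)$ on $(0,\infty)\times\R$ such that:
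\begin{itemize}
\item[(i)] $\Phi_c(t)\ge\max\{\sigma_-(t_*-t),\ \sigma_+(t-t_*),\ c/C\}$ and $\Phi_c(t_*)\le Cc$.
\item[(ii)] For each $c$ and $t_0$ there is a smooth function $\Phi\ge\Phi_c$, defined near $t_0$, with $\Phi(t_0)=\Phi_c(t_0)$ and
\begin{equation}\label{super}
n(n-1)\,\Phi(t_0)\Phi''(t_0)<(1+\xi^2)\,q'(\xi)^2\quad\text{for all real $\xi$ with } q(\xi)=\Phi'(t_0).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal D=(1+\xi^2)\partial_\xi^2-2(n-1)\xi\partial_\xi+n(n-1)$. Direct computation gives
\[
\mathcal D(\xi+i)^n=0,\qquad\mathcal D\langle\xi\rangle^n=n^2\langle\xi\rangle^{n-2}.
\]
Put $\bar\vartheta=(\vartheta_1+\vartheta_2)/2$ and $\eta=\cos\big(n(\vartheta_2-\vartheta_1)/2\big)>0$. With $\xi=\tan\vartheta$ define
\[
r(\xi)=\frac{\cos n(\vartheta-\bar\vartheta)-\eta}{\cos^n\vartheta},\qquad f(\xi,t)=c\,r(\xi)+(t-t_*)q(\xi),\qquad\Phi_c(t)=\max_{\xi_1\le\xi\le\xi_2}f(\xi,t).
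\]
The function $r$ vanishes at $\xi_1,\xi_2$ and is positive between them. Evaluating $f$ at $\xi_1$, at $\xi_2$ and at the zero of $q$ between them gives the lower bound in (i). The upper bound is clear.

Since $r+\eta\langle\xi\rangle^n$ is a combination of the real and imaginary parts of $(\xi+i)^n$, we have $\mathcal Df<0$. Hence
\begin{equation}\label{crit}
-(1+\xi^2)\,\partial_\xi^2f>n(n-1)f\qquad\text{wherever }\partial_\xi f=0 .
\end{equation}
Fix $t_0$. The function $f(\tan\vartheta,t_0)\cos^n\vartheta$ has the form $C_1\cos(n\vartheta-C_2)-c\eta$. The intervals on which such a function is positive are more than $\pi/n$ apart. So $\{f(\cdot,t_0)>0\}\cap[\xi_1,\xi_2]$ is an interval. By \eqref{crit}, $f(\cdot,t_0)$ has no local minimum inside this interval. Its maximum on $[\xi_1,\xi_2]$ is therefore attained at a single point $\xi_0$, and the maximum points for nearby $t$ are close to $\xi_0$. Note that $q'(\xi_0)\ne0$, by \eqref{q}.

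If $\partial_\xi f(\xi_0,t_0)\ne0$, then $\xi_0$ is an endpoint and it remains the maximum point for nearby $t$. We take the affine function $\Phi=f(\xi_0,\cdot)$. If $\partial_\xi f(\xi_0,t_0)=0$, then $f$ is strictly concave in $\xi$ near $(\xi_0,t_0)$ and has a smooth curve $\xi(t)$ of critical points. We take $\Phi(t)=f(\xi(t),t)\ge\Phi_c(t)$, for which $\Phi''(t_0)=-q'(\xi_0)^2/\partial_\xi^2f(\xi_0,t_0)$. In both cases $\Phi'(t_0)=q(\xi_0)$, and \eqref{super} holds at $\xi=\xi_0$; in the second case this is \eqref{crit}.

For the other roots we use Sonin's classical monotonicity argument. The function $q$ is even, and strictly monotone on $[0,\xi_2]$. So $q(\xi)=q(\xi_0)$ implies $|\xi|\ge\xi_0$. From $\mathcal Dq=0$ we get
\[
\frac d{d\xi}\Big[(1+\xi^2)(q')^2+n(n-1)q^2\Big]=(4n-2)\,\xi\,(q')^2\ge0,\qquad\xi\ge0 .
\]
Hence $(1+\xi^2)q'(\xi)^2\ge(1+\xi_0^2)q'(\xi_0)^2$ at every such root.
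\end{proof}

\section{Proofs of Theorem \ref{T1}, Theorem \ref{T2} and Theorem \ref{T3}}

Let $\widehat v(\xi)=\int e^{-ix\xi}v\,dx$. For $\beta\ge1$ define
\[
\mathcal E(v)=\frac1{2\pi}\int\beta^n\big(\kappa-q(\xi/\beta)\big)\,|\widehat v(\xi)|^2\,d\xi\ \ge0 .
\]

\begin{lemma}\label{tri}
Let $0\le l\le2j$, $d=(l-j)_+$, $b\in W^{d,\infty}(\R)$ and $v\in H^{2j}(\R)$. Then
\[
\Big|\int b\,v\,(\px-\beta)^lv\Big|\le C\beta^{-1}\mathcal E(v)+C\,(1+\beta^l\|b\|_\infty)\,\|v\|^2,
\]
where $C$ depends only on $n$ and on a bound for $\|b\|_{W^{d,\infty}}$.
\end{lemma}

\begin{proof}
Choose $K\ge1$ such that $\kappa-q(\xi)\ge\xi^{2j}$ for $|\xi|\ge K$. Let $v_\sharp$ be the part of $v$ with frequencies $|\xi|\ge K\beta$. Then $\|\px^jv_\sharp\|^2\le\beta^{-1}\mathcal E(v)$.

Since $\|(\px-\beta)^l(v-v_\sharp)\|\le C\beta^l\|v\|$, the low frequencies contribute at most $C\beta^l\|b\|_\infty\|v\|^2$. Next, $(\px-\beta)^lv_\sharp=\px^dV$ with $\|V\|\le C\|\px^jv_\sharp\|$. So the high frequencies contribute at most $C\|\px^jv_\sharp\|\,\|\px^d(bv)\|$. For $0\le\alpha\le d\le j$ we have
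\[
\|\px^\alpha v\|\le C\beta^\alpha\|v\|+\|\px^jv_\sharp\|,\qquad\beta^\alpha\|\px^{d-\alpha}b\|_\infty\le C\big(\beta^d\|b\|_\infty+\|\px^db\|_\infty\big),
\]
the latter by the Landau--Kolmogorov inequality. Hence
\[
\|\px^d(bv)\|\le C(1+\beta^d\|b\|_\infty)\|v\|+C\|\px^jv_\sharp\| .
\]
Since $2d\le l$, Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{energy}
Let $w$ solve \eqref{lin} with admissible coefficients, and let $e^{\beta x}w(0)\in L^2$ for all $\beta>0$. Put $v=e^{\beta x-(\kappa+\epsilon)\beta^nt}\,w$. If $\epsilon>0$, there are $\beta_0$ and $C$ such that for $\beta\ge\beta_0$
\begin{gather}
\sup_{[0,T]}\|v(t)\|^2+\sum_{l\le2j}\int_0^Tt\,\|(\px-\beta)^lv\|^2\,dt\le C\,\|v(0)\|^2,\label{E1}\\
\sum_{l\le2j}\int_0^T\|(\px-\beta)^lv\|^2\,dt\le C\beta^n\,\|v(0)\|_{H^j}^2 .\label{E2}
\end{gather}
If $\epsilon=0$, $A>0$ and \eqref{bdecay} holds, there are $\beta_0$ and $C$ such that for $\beta\ge\beta_0$
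\begin{equation}\label{E3}
\sup_{[0,T]}\|v(t)\|^2\le C\,\big(\|v(0)\|^2+e^{A\beta^n}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=-\sum_lb_l(\px-\beta)^lv$. By Theorem \ref{T6}, $f\in L^\infty([0,T]:L^2)$, and $v(0)\in H^j$ by \eqref{interp}. With $\mu(\xi)=\beta^n(\kappa+\epsilon-q(\xi/\beta))\ge0$ the equation reads
\[
\partial_t\widehat v=\big(i\re(\xi+i\beta)^n-\mu\big)\widehat v+\widehat f .
\]
It follows that
\begin{equation}\label{maxreg}
\partial_t(\mu|\widehat v|^2)+\mu^2|\widehat v|^2\le|\widehat f|^2 .
\end{equation}
In particular $v\in L^2([0,T]:H^{2j})$. We also have
\begin{equation}\label{L2}
\frac12\frac d{dt}\|v\|^2+\mathcal E(v)+\epsilon\beta^n\|v\|^2=\int fv .
\end{equation}

Let $\epsilon>0$, and denote the Fourier multiplier with symbol $\mu$ by the same letter. By Lemma \ref{tri}, $|\int fv|\le C\beta^{-1}\mathcal E(v)+C\beta^{n-1}\|v\|^2$. Moreover $\mu$ is comparable to $\beta(\xi^2+\beta^2)^j$, so
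\[
\|f\|\le C\sum_{l\le2j}\|(\px-\beta)^lv\|\le C\beta^{-1}\|\mu v\| .
\]
For large $\beta$, \eqref{L2} and \eqref{maxreg} therefore give
\[
\frac d{dt}\|v\|^2+\|\mu^{1/2}v\|^2\le0,\qquad\frac d{dt}\|\mu^{1/2}v\|^2+\frac12\|\mu v\|^2\le0 .
\]
The second inequality yields \eqref{E2}. Multiplying it by $t$ and adding the first yields \eqref{E1}.

Let $\epsilon=0$. Take a smooth $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$, and put $\chi_\beta(x)=\chi(x-A\beta^{2j}/2)$. By \eqref{bdecay}, $\beta^l\|\chi_\beta b_l\|_\infty\le C$ for large $\beta$. Lemma \ref{tri} then gives $|\int\chi_\beta fv|\le C\beta^{-1}\mathcal E(v)+C\|v\|^2$. On the support of $1-\chi_\beta$ we have $e^{\beta x}\le e^{A\beta^n/2}$, so $\|(1-\chi_\beta)f\|\le Ce^{A\beta^n/2}\|w\|_{H^p}$. Thus \eqref{L2} gives
\[
\frac d{dt}\|v\|^2\le C\|v\|^2+Ce^{A\beta^n},
\]
and \eqref{E3} follows.
\end{proof}

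\noindent\underline{Proof of Theorem \ref{T3}}
\vskip5pt

By Lemma \ref{adm} and \eqref{young}, Lemma \ref{energy} applies to $w$. If one solution satisfies \eqref{point}, so does the other, by Theorem \ref{T6}. Hence \eqref{bdecay} holds in all the cases where $\epsilon=0$ is claimed.

Multiply \eqref{E1} (if $\epsilon>0$) or \eqref{E3} (if $\epsilon=0$) by $e^{-2A\beta^n}\beta^{n/2-1}$ and integrate over $\beta\ge\beta_0$. For each $t\in[0,T]$ we obtain
\[
\int w^2(x,t)\,\omega_{A+(\kappa+\epsilon)t}(x)\,dx\le C\int w^2(x,0)\,\omega_A(x)\,dx+C .
\]
Since $2\ell_{A+(\kappa+\epsilon)t}=a_{\gamma\epsilon}(t)x_+^\rho$, Lemma \ref{Lap} gives the required bound on $x\ge0$. On $x\le0$ the weight equals one. \qed

\vskip10pt
\noindent\underline{Proof of Theorem \ref{T1}}
\vskip5pt

In setting (c), condition \eqref{moment} follows from Theorem \ref{T6}(ii). So in every setting we may apply Theorem \ref{T3} with $u_1=u$, $u_2=0$ and $\epsilon=0$. \qed

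\vskip10pt
\noindent\underline{Proof of Theorem \ref{T2}}
\vskip5pt

Define $u_0$ by
\[
\widehat u_0(z)=\exp\Big(i\,\frac A\kappa\,z^n+iz-(1-iz)^{1/2}\Big),\qquad\im z\ge0,
\]
with the principal branch of the root. Then $u_0$ is a real Schwartz function. Its transform is holomorphic, and $|\widehat u_0(\xi+i\beta)|\le e^{A\beta^n-\beta-c|\xi|^{1/2}}$ for $\beta\ge0$. Shifting the contour in the inversion formula gives
\[
\|e^{\beta x}u_0\|_{H^j}\le Ce^{A\beta^n-\beta}.
\]
Thus $\int u_0^2\,\omega_A<\infty$, and $u_0\in L^2(e^{a_0x_+^\rho}dx)$ by Lemma \ref{Lap}.

Choose $\xi_*$ with $q(\xi_*)=\kappa$ and let $z=\beta(\xi_*+i)$, so that $|e^{itz^n}|=e^{\kappa\beta^nt}$. Theorem \ref{T6} allows us to write
\[
\widehat u(z,t)=e^{itz^n}\widehat u_0(z)-\int_0^te^{i(t-t')z^n}\widehat P(z,t')\,dt' .
\]
For large $\beta$ the first term has modulus at least $e^{(A+\kappa t)\beta^n-C\beta}$. Since $P$ is at least quadratic,
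\[
|\widehat P(z,t')|\le C\sum_{l\le p}\|e^{\beta x/2}\px^lu(t')\|^2 .
\]
We apply \eqref{E2} to $w=u$, with $\epsilon=\kappa$ and with $\beta/2$ in place of $\beta$. As $4\kappa(\beta/2)^n\le\kappa\beta^n$ and $2(\beta/2)^n\le\beta^n/4$, the integral term is at most $C\beta^ne^{(A/4+\kappa t)\beta^n}$. Therefore
\begin{equation}\label{lower}
|\widehat u(z,t)|\ge\tfrac12\,e^{(A+\kappa t)\beta^n-C\beta}\qquad\text{for large }\beta .
\end{equation}
Suppose that $u(t)\in L^2(e^{ax_+^\rho}dx)$ with $a>a(t)$. This means that $e^{\ell_F}u(t)\in L^2$ for some $F<A+\kappa t$. By \eqref{young},
\[
|\widehat u(z,t)|\le C\|e^{(\beta+1)x}u(t)\|+C\|e^{(\beta-1)x}u(t)\|\le Ce^{F(\beta+1)^n},
\]
which contradicts \eqref{lower}. \qed

\section{Proofs of Theorem \ref{T4} and Theorem \ref{T5}}

By Lemma \ref{adm}, Theorem \ref{T4} follows from the first assertion of Theorem \ref{T5}. So let $w$ solve \eqref{lin} with admissible coefficients and envelope $m$, and assume \eqref{two}.

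Neighborhoods will be open relative to $\Omega=\R\times(0,T]$. For $U\subset\Omega$ and $\lambda\ge1$ let
\[
U_\lambda=\{(x,t):\ (\lambda^{1-n}x,t)\in U\}.
\]
Let $\Psi(y,t)$ be real and smooth near a point of $\Omega$. With all derivatives evaluated at that point, and with $z=\xi+i\Psi_y$, put
\[
\Sigma(\xi)=\Psi_t-\im z^n,\qquad H(\xi)=\Psi_{tt}-2n\Psi_{yt}\re z^{n-1}+n^2\Psi_{yy}|z|^{2n-2}.
\]
We say that $\Psi$ is \emph{pseudoconvex} at the point if $\Psi_y>0$ and $H>0$ at every real zero of $\Sigma$. Define
\begin{equation}\label{psi}
\psi(x,t)=\lambda^n\Psi(\lambda^{1-n}x,t)+g(x),\qquad g''=\lambda^{1/2}m,\quad g(0)=g'(0)=0 .
\end{equation}
Since $m\in L^1$, we have $|g'|\le C\lambda^{1/2}$. So $g=o(\lambda^n)$ on $U_\lambda$ when $U$ is bounded.

\begin{lemma}\label{carl}
Let $\Psi$ be pseudoconvex at $(y_0,t_0)\in\Omega$. There are a bounded neighborhood $U$ of this point and a constant $C$ such that, for all large $\lambda$,
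\begin{equation}\label{C}
\begin{split}
\sum_{l\le2j}\iint&\big(\lambda^{-n}+\lambda^{-3/2}m\big)\,\lambda^{2(n-l)}e^{2\psi}|\px^lf|^2\,dx\,dt\\
&\le C\iint e^{2\psi}|Lf|^2\,dx\,dt+C\lambda^n\,\|e^{\psi(\cdot,T)}f(T)\|^2
\end{split}
\end{equation}
whenever $f\in C([0,T]:H^{2j})$, $Lf\in L^2$, and the support of $f$ is a compact subset of $U_\lambda$.
\end{lemma}

\begin{proof}
By mollification we may assume that $f$ is smooth in $x$. Put $X=\lambda x$, $\tau=\lambda^nt$, $h=\lambda^{-n}$ and $D=-i\partial_X$. Then $L=\lambda^n(\partial_\tau-iD^n)$ and $\psi=h^{-1}\Psi(hX,h\tau)+g$. In this proof norms are taken in the variable $X$. Let
\[
G=g_{XX}=\lambda^{-3/2}m(X/\lambda),\qquad\varpi=h+G .
\]
We write $o(1)$ for quantities which are uniformly small when $U$ is small and $\lambda$ is large. We have $g_X=o(1)$, $G=o(1)$, and $\partial_X^dG=o(1)G$ for $d\ge1$. Thus, with the derivatives of $\Psi$ frozen at $(y_0,t_0)$,
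\begin{equation}\label{freeze}
\begin{gathered}
\psi_X=\Psi_y+o(1),\qquad\psi_\tau=\Psi_t+o(1),\qquad\psi_{XX}=h\Psi_{yy}+G+o(1)h,\\
\psi_{X\tau}=h\Psi_{yt}+o(1)h,\qquad\psi_{\tau\tau}=h\Psi_{tt}+o(1)h .
\end{gathered}
\end{equation}
Each derivative of $\psi$ of order at least three is $o(1)\varpi$.

Let $v=e^\psi f$ and $Z=D+i\psi_X$. Then $e^\psi(\partial_\tau-iD^n)f=(\partial_\tau-\mathcal A-S)v$, where
\[
S=\psi_\tau+\tfrac i2\big(Z^n-(Z^*)^n\big),\qquad\mathcal A=\tfrac i2\big(Z^n+(Z^*)^n\big).
\]
The operator $S$ is symmetric of order $2j$, and $\mathcal A$ is skew-symmetric of order $2j+1$. Set $M=S_\tau+[S,\mathcal A]$, an operator of order at most $4j$. We expand the square, drop $\|v_\tau-\mathcal Av\|^2$ and integrate in $\tau$. This gives
\begin{equation}\label{comm}
\int\big(\|Sv\|^2+\langle Mv,v\rangle\big)\,d\tau\le\int\|(\partial_\tau-\mathcal A-S)v\|^2\,d\tau+\langle Sv,v\rangle\big|_{t=T}.
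\end{equation}

The coefficients of $M$ are polynomials in the derivatives of $\psi$. We compute its symbol modulo monomials which contain a derivative of order at least three, or two derivatives of order two. With $\zeta=\xi+i\psi_X$, $S_0=\psi_\tau-\im\zeta^n$ and $\mathcal A_0=i\re\zeta^n$, the composition formula for differential operators gives
\[
\partial_\tau S_0-i\big(\partial_\xi S_0\,\partial_X\mathcal A_0-\partial_\xi\mathcal A_0\,\partial_XS_0\big)=\psi_{\tau\tau}-2n\psi_{X\tau}\re\zeta^{n-1}+n^2\psi_{XX}|\zeta|^{2n-2}.
\]
By \eqref{freeze} we conclude that
\[
M=hH(D)+n^2G\,(D^2+\Psi_y^2)^{2j}+R,\qquad S=\Sigma(D)+R' .
\]
Here $R$ has order at most $4j$, and its coefficients and their $X$-derivatives are $o(1)\varpi$. Likewise $R'$ has order at most $2j$, and its coefficients and their $X$-derivatives are $o(1)$.

Write $e(v)=\sum_{l\le2j}|D^lv|^2$. We integrate by parts until at most $2j$ derivatives fall on each factor $v$. Since $\Psi_y>0$, we find
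\[
\langle Mv,v\rangle\ge h\langle H(D)v,v\rangle+c\int G\,e(v)-o(1)\int\varpi\,e(v).
\]
The polynomial $\Sigma$ has leading term $-n\Psi_y\xi^{2j}$. The polynomial $H$ has degree at most $4j$ and is positive at the real zeros of $\Sigma$. So there is $K>0$ with $H+K\Sigma^2\ge c\langle\xi\rangle^{4j}$ on $\R$. Once $2Kh\le1$,
\[
\|Sv\|^2\ge2Kh\|Sv\|^2\ge Kh\,\|\Sigma(D)v\|^2-o(1)\,h\int e(v).
\]
Adding the two lower bounds we obtain $\|Sv\|^2+\langle Mv,v\rangle\ge c\int\varpi\,e(v)$. Finally, $\Sigma\le C-c\langle\xi\rangle^{2j}$ gives
\[
\langle Sv,v\rangle\le\langle\Sigma(D)v,v\rangle+o(1)\|v\|_{H^j}^2\le C\|v\|^2 .
\]
Insert these bounds in \eqref{comm} and note that $|e^\psi D^lf|^2=|Z^lv|^2\le Ce(v)$ for $l\le2j$. Returning to the variables $(x,t)$ gives \eqref{C}.
\end{proof}

We measure the decay of $w$ by the function
\[
I(y,t)=\sup_{U\ni(y,t)}\ \liminf_{\lambda\to\infty}\big(-\lambda^{-n}\log N_\lambda(U)\big),\qquad N_\lambda(U)^2=\sum_{l\le2j}\iint_{U_\lambda}|\px^lw|^2 ,
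\]
where $U$ runs over the neighborhoods of $(y,t)$ in $\Omega$. It has the following properties.
\begin{itemize}
\item[(I1)] $I:\Omega\to[0,\infty]$ is lower semicontinuous, and $I(cy,t)=c^\rho I(y,t)$ for $c>0$.
\item[(I2)] $I(y,t)\ge\ell_{A+\kappa t}(y)$.
\item[(I3)] If $I(0,t_0)>0$, then $w(t)=0$ for all $t$ near $t_0$.
\end{itemize}
Property (I1) follows from the definition, since $N_\lambda(U)$ is bounded. For (I2), use \eqref{E1} and \eqref{young} with $\beta=\beta_1\lambda$. They give $I(y,t)\ge\beta_1y-(A+(\kappa+\epsilon)t)\beta_1^n$ for all $\beta_1,\epsilon>0$. In (I3) there is a rectangle $U=(-\delta,\delta)\times J$, with $J$ a neighborhood of $t_0$, such that $N_\lambda(U)\to0$. The sets $U_\lambda$ increase to $\R\times J$, so $w$ vanishes there.

\begin{lemma}\label{touch}
Let $\Psi$ be smooth, with $\Psi\le I$ near $(y_0,t_0)\in\Omega$ and $\Psi(y_0,t_0)=I(y_0,t_0)$. If $t_0=T$, assume also that $\Psi(y_0,T)<\ell_B(y_0)$. Then $\Psi$ is not pseudoconvex at $(y_0,t_0)$.
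\end{lemma}

\begin{proof}
Suppose that it is. After subtracting $(y-y_0)^4+(t-t_0)^4$ from $\Psi$, we may assume that $\Psi<I$ in $U\setminus\{(y_0,t_0)\}$, with $U$ as in Lemma \ref{carl}. We shrink $U$ so that $\Psi(y,T)-\ell_B(y)$ is bounded above by a negative constant on $U\cap\{t=T\}$. If $t_0<T$ we simply make this set empty.

Take $\chi\in C_c^\infty(U)$ equal to one near $(y_0,t_0)$, and let $\mathcal K$ be the support of $\nabla\chi$. For $f=\chi(\lambda^{1-n}x,t)\,w$, equation \eqref{lin} and (H1) give
\[
|Lf|^2\le C\sum_{l\le j}|\px^lf|^2+Cm\sum_{j<l\le2j}|\px^lf|^2+C\,\mathbf 1_{\mathcal K_\lambda}\sum_{l\le2j}|\px^lw|^2 .
\]
On the left of \eqref{C}, the factor multiplying $e^{2\psi}|\px^lf|^2$ is at least $\lambda$ if $l\le j$, and at least $\lambda^{1/2}m$ for every $l\le2j$. So the first two sums are absorbed for large $\lambda$.

On the compact set $\mathcal K$ the lower semicontinuous function $I-\Psi$ has a positive lower bound. Cover $\mathcal K$ by finitely many small neighborhoods and use the definition of $I$. Since $g=o(\lambda^n)$, the third sum contributes at most $e^{-4\eta\lambda^n}$, for some $\eta>0$. After decreasing $\eta$ the same holds for the boundary term, because $\lambda^n\ell_B(\lambda^{1-n}x)=\ell_B(x)$ and $e^{\ell_B}w(T)\in L^2$.

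Let $U'$ be a neighborhood of $(y_0,t_0)$ on which $\chi=1$ and $\Psi\ge\Psi(y_0,t_0)-\eta$. Then \eqref{C} gives
\[
N_\lambda(U')\le\exp\big(-(\Psi(y_0,t_0)+\eta-o(1))\lambda^n\big).
\]
Hence $I(y_0,t_0)\ge\Psi(y_0,t_0)+\eta$, a contradiction.
\end{proof}

\noindent\underline{Proof of Theorem \ref{T4} and of the first assertion of Theorem \ref{T5}}
\vskip5pt

Let $T>T_*$. Let $\vartheta_1$ be a value of $\vartheta$ for which the expression in \eqref{Tstar} is less than $T$, and take $\vartheta_2$ slightly smaller than $\vartheta_1+\pi/n$. By \eqref{q}, the hypotheses of Lemma \ref{bar} hold and
\[
A/\sigma_-+B/\sigma_+<T .
\]
So $J_*=(A/\sigma_-,\,T-B/\sigma_+)$ is a nonempty open interval. By (I1) and (I2) we can write $I(y,t)=\ell_{F(t)}(y)$ for $y>0$, where $F$ is upper semicontinuous on $(0,T]$ and $0\le F(t)\le A+\kappa t$.

\smallskip
\emph{Step 1: $F=0$ on $J_*$.} Suppose that $F(t_*)>0$ with $t_*\in J_*$, and let $\Phi_c$ be given by Lemma \ref{bar}. Choose $\delta\in(0,t_*)$ with $A+\kappa\delta<\sigma_-(t_*-\delta)$. Then for every $c>0$
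\[
\Phi_c(\delta)>F(\delta),\qquad\Phi_c(T)>B .
\]
The continuous function $c\mapsto\max_{[\delta,T]}(F-\Phi_c)$ is positive for small $c$ and negative for large $c$. So it vanishes for some $c>0$, and the maximum is then attained at some $t_0\in(\delta,T]$.

Let $\Phi$ be as in Lemma \ref{bar}(ii), and put
\[
\Psi(y,t)=\ell_{\Phi(t)}(y),\qquad y_0=n\Phi(t_0)>0 .
\]
Then $\Psi\le I$ near $(y_0,t_0)$, with equality at this point. If $t_0=T$, also $\Psi(y_0,T)<\ell_B(y_0)$. At $(y_0,t_0)$ one computes
\[
\Psi_y=1,\quad\Psi_t=-\Phi',\quad\Psi_{yy}=\frac1{n(n-1)\Phi},\quad\Psi_{yt}=-n\Phi'\Psi_{yy},\quad\Psi_{tt}=-\Phi''+n^2(\Phi')^2\Psi_{yy}.
\]
Hence, with $z=\xi+i$,
\[
\Sigma(\xi)=q(\xi)-\Phi',\qquad H(\xi)=-\Phi''+n^2\Psi_{yy}\,|z^{n-1}+\Phi'|^2 .
\]
At a zero of $\Sigma$ we have
\[
z^{n-1}+\Phi'=z^{n-1}-\im z^n=(i-\xi)\im z^{n-1}=(\xi-i)\,q'(\xi)/n .
\]
So, by \eqref{super},
\[
H(\xi)=-\Phi''+\frac{(1+\xi^2)\,q'(\xi)^2}{n(n-1)\Phi}>0 .
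\]
Thus $\Psi$ is pseudoconvex at $(y_0,t_0)$, contrary to Lemma \ref{touch}.

\smallskip
\emph{Step 2: $w$ vanishes for $t\in J_*$.} Let $t_*\in J_*$. By Step 1, $I=\infty$ on $(0,\infty)\times J_*$. Since $I\ge0$, the function $\Psi=y+y^2$ lies below $I$ near $(0,t_*)$. It is pseudoconvex at that point, so Lemma \ref{touch} rules out $I(0,t_*)=0$. By (I3), $w(t)=0$ for $t$ near $t_*$.

\smallskip
\emph{Step 3: $w\equiv0$.} Estimate \eqref{E1}, started at time $t_*$, gives $w=0$ on $[t_*,T]$. Suppose that $w(2\delta)\ne0$ for some $2\delta\in(0,t_*)$. Then $I(0,2\delta)=0$ by (I3). For any $K$, the function
\[
\Psi=2y+\langle y\rangle+Kt+t^2
\]
is pseudoconvex everywhere. By (I2), $I-\Psi\to+\infty$ as $|y|\to\infty$, uniformly in $t$. So $I-\Psi$ attains a finite minimum on $\R\times[\delta,t_*]$.

On $t=t_*$ we have $I-\Psi=\infty$. On $t=\delta$ we have $I-\Psi\ge-C-K\delta$, with $C$ independent of $K$. At $(0,2\delta)$ we have $I-\Psi\le-2K\delta$. For large $K$ the minimum is therefore attained at a point with $\delta<t<t_*$. After adding a constant to $\Psi$, this contradicts Lemma \ref{touch}. Hence $w=0$ on $(0,T]$, and by continuity on $[0,T]$. \qed

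\vskip10pt
\noindent\underline{Proof of Corollary \ref{cor}}
\vskip5pt

Here $a_0$ may be taken arbitrarily large. So Theorem \ref{T3} shows that the supremum is at least $(kt)^{-1/(n-1)}$. For $n=3,5$ the supremum of $q(\tan\vartheta)$ over $0<\vartheta<\pi/(n-1)$ equals $\kappa$. It is approached as $\vartheta\to0$ for $n=3$, and as $\vartheta\to\pi/4$ for $n=5$. By \eqref{q} and \eqref{Tstar} it follows that $T_*(a_0,a_1)\to a_1^{1-n}/k$ as $a_0\to\infty$. Theorem \ref{T4} on $[0,t]$ now excludes every $a_1>(kt)^{-1/(n-1)}$. \qed

\vskip10pt
\noindent\underline{Proof of the second assertion of Theorem \ref{T5}}
\vskip5pt

Multiplying $a_0$ and $a_1$ by a common factor at least one, we may assume that $T=T_*$. Let $(A_1,A_2)=(A,B)$ if $j$ is even, and $(A_1,A_2)=(B,A)$ if $j$ is odd. Write $\vartheta_1=\vartheta$ and $\vartheta_2=\vartheta+\pi/n$. Then $T_*$ is the minimum of $(A_1\cos^n\vartheta_1+A_2\cos^n\vartheta_2)/\cos n\vartheta$. The derivative of this function is
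\[
\frac n{\cos^2n\vartheta}\Big(A_1\cos^{n-1}\vartheta_1\,\sin(n-1)\vartheta_1-A_2\cos^{n-1}\vartheta_2\,\sin(n-1)\vartheta_2\Big).
\]
It is negative near the left end of the interval and positive near the right end. So the minimum is attained, and at a minimum point the two products in parentheses have a common value $c>0$. Put
\[
\zeta_\nu=c\,\big(\cot(n-1)\vartheta_\nu+i\big),\qquad\nu=1,2 .
\]
Then $\arg\zeta_\nu=(n-1)\vartheta_\nu$, and
\begin{equation}\label{zeta}
\re\zeta_\nu^{-1/(n-1)}=A_\nu^{-1/(n-1)},\qquad\zeta_1-\zeta_2=T .
\end{equation}
The second identity follows from $\cos n\vartheta_2=-\cos n\vartheta_1$, $\tan n\vartheta_2=\tan n\vartheta_1$ and
\[
\frac{A_\nu\cos^n\vartheta_\nu}{\cos n\vartheta_\nu}=\frac{c\,\cos\vartheta_\nu}{\cos n\vartheta_\nu\,\sin(n-1)\vartheta_\nu}=c\,\big(\cot(n-1)\vartheta_\nu+\tan n\vartheta_\nu\big).
\]
Let $\zeta(t)=\zeta_1-t$ if $j$ is even, and $\zeta(t)=\zeta_2+t$ if $j$ is odd.

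We use a self-similar solution at the complex time $\zeta(t)$. It plays the role of the complex Gaussians in Hardy's theorem. Consider the entire functions
\[
\mathcal W_\mu(z)=\sum_{\nu\ge0}\frac{(-z)^\nu}{\nu!\,\Gamma(\mu-\nu/n)},\qquad\mu\in\R .
\]
By a theorem of Wright \cite{W}, there are constants $C_\mu>0$ such that
\begin{equation}\label{wright}
\mathcal W_\mu(z)=Y^{1/2-\mu}e^{-Y}\big(C_\mu+O(|Y|^{-1})\big),\qquad Y=(n-1)(z/n)^\rho,
\end{equation}
as $z\to\infty$, uniformly in $|\arg z|\le\pi/n$. Set $E(x,t)=\mathcal W_1(x\,\zeta(t)^{-1/n})$. Termwise differentiation shows that $LE=0$ and $\mathcal W_\mu'=-\mathcal W_{\mu-1/n}$.

By \eqref{wright}, as $x\to+\infty$ and uniformly in $t\in[0,T]$, all derivatives of $E$ decay rapidly, $E\ne0$, and
\[
\px E/E=-C\,(x/\zeta(t))^{1/(n-1)}\,(1+o(1)),\qquad C>0 .
\]
So there is $x_0$ such that $E\ne0$ and $\im(\px E/E)>0$ for $x\ge x_0$. Moreover, \eqref{zeta} and \eqref{wright} give, for large $x$,
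\begin{equation}\label{Edecay}
|E(x,0)|\le Cx^{-\rho/2}e^{-\ell_A(x)},\qquad|E(x,T)|\le Cx^{-\rho/2}e^{-\ell_B(x)} .
\end{equation}

Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ for $x\le x_0$ and $\chi=1$ for $x\ge x_0+1$. Define
\[
\Theta=\chi\,\frac{\px E}E+(1-\chi)(1+i),\qquad W(x,t)=E(x_0+1,t)\,\exp\int_{x_0+1}^x\Theta(x',t)\,dx' .
\]
Then $W=E$ for $x\ge x_0+1$. For $x\le x_0$, $W$ is a nonvanishing function of $t$ times $e^{(1+i)x}$. Hence $V=LW/W$ is smooth, vanishes for $x\ge x_0+1$, and is independent of $x$ for $x\le x_0$. Since $\im\Theta>0$, we may define the real functions
\[
b_1=-\frac{\im V}{\im\Theta},\qquad b_0=-\re V-b_1\re\Theta .
\]
They have the stated properties, and $LW+b_1\px W+b_0W=(V+b_1\Theta+b_0)W=0$. The function $w=\re W$ is a nonzero solution of the same equation. It satisfies \eqref{two} by \eqref{Edecay}, because $\rho>1$. \qed

\section{Proof of Theorem \ref{T6}}

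It suffices to show that $\sup_{[0,T]}\|e^{\beta x}w(t)\|<\infty$ for all large $\beta$. The remaining assertions then follow from \eqref{interp}.

We modify Kato's bounded weights by a bounded factor built from the envelope. In case (ii) any envelope will do. For $\beta\ge1$ and $0<\delta<1$ let
\[
\theta(x)=\frac{2\beta}{1+\delta e^x}+\beta\,m(x),\qquad\varphi(x)=\exp\int_0^x\theta .
\]
Each $\varphi$ is bounded. With constants that may depend on $\beta$ but not on $\delta$, we have
\[
\theta\le C,\qquad|\theta^{(d)}|\le C_d\,\theta,\qquad|\varphi^{(d)}|\le C_d\,\theta\varphi\quad(d\ge1),
\]
\[
\varphi\le Ce^{2\beta x},\qquad\lim_{\delta\to0}\varphi\ge C^{-1}e^{2\beta x}.
\]
Also $\theta\ge\beta m$ on $\R$, and $\theta\ge\beta$ on $x\le0$. By Gronwall's and Fatou's lemmas it is enough to prove that
\begin{equation}\label{gron}
\frac d{dt}\int w^2\varphi\le C\int w^2\varphi
\end{equation}
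with $C$ independent of $\delta$. The differentiation is legitimate, since $\partial_tw\in L^\infty([0,T]:H^{-1})$ and $w\in C([0,T]:H^1)$.

Call \emph{lower order} any integral
\[
\mathcal J=\int b\;\px^\alpha w\;\px^{\alpha'}w\;\varphi,\qquad\alpha,\alpha'\le j,\quad\alpha+\alpha'<2j,\quad|b|\le C\theta^{(\alpha+\alpha')/2j}.
\]
On each $Q_\nu$ the functions $\theta$ and $\varphi$ are comparable to their values at $\nu$. In the norm of $L^2(Q_\nu)$, interpolation gives
\[
\theta(\nu)^{\alpha/2j}\|\px^\alpha w\|\le C\big(\theta(\nu)^{1/2}\|\px^jw\|+\|w\|\big)^{\alpha/j}\,\|w\|^{1-\alpha/j}.
\]
We apply Young's inequality and sum over $\nu$. For every $\eta>0$ this yields
\begin{equation}\label{low}
|\mathcal J|\le\eta\int\theta\varphi\,(\px^jw)^2+C_\eta\int w^2\varphi .
\end{equation}
By \eqref{kato},
\begin{equation}\label{main}
\frac d{dt}\int w^2\varphi+n\int\theta\varphi\,(\px^jw)^2=2\int\varphi\,w\,Lw+\text{lower order terms}.
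\end{equation}

\emph{Case} (i). Integrating by parts $(l-j)_+$ times, we write $\int b_l\varphi\,w\,\px^lw$ as a linear combination of integrals
\[
\int\px^d(b_l\varphi)\;\px^\alpha w\;\px^{\alpha'}w,\qquad\alpha,\alpha'\le j,\quad\alpha+\alpha'=l-d,\quad0\le d\le(l-j)_+ .
\]
If $l$ is odd, $w\,\px^lw$ is the derivative of a quadratic expression with $l-1$ derivatives in total. In that case we may instead arrange that $1\le d\le\max\{1,l-j\}$. We use the range for which (H2) holds.

If some derivative falls on $\varphi$, it produces a factor bounded by $C\theta$, and the term is of lower order. If none does, the coefficient satisfies $|\px^db_l|\le C\theta^{(l-d)/2j}$. This follows from (H2) for $x\ge0$ and from boundedness for $x\le0$. So this term is also of lower order, unless $l=2j$ and $d=0$.

The exceptional term contributes $\pm2\int b_{2j}\varphi(\px^jw)^2$ to \eqref{main}. For large $\beta$ we have $|b_{2j}|\le\theta$, by (H1) and (H2). Since $n>2$, \eqref{gron} follows from \eqref{main} and \eqref{low}.

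\emph{Case} (ii). Each monomial of $P$ is a bounded function times a product $\px^\alpha w\,\px^{\alpha'}w$ with $d=\alpha+\alpha'\le s-1$. For $d\ge1$ the Gagliardo--Nirenberg inequality gives
\[
\|\px^\alpha w\|_{L^{2d/\alpha'}(Q_\nu)}\le C\,\|w\|_{L^2(Q_\nu)}^{\alpha'/d}\,\|w\|_{W^{d,\infty}(Q_\nu)}^{\alpha/d},
\]
and the same holds with $\alpha$ and $\alpha'$ interchanged. By H\"older's inequality,
\[
\|\px^\alpha w\,\px^{\alpha'}w\|_{L^2(Q_\nu)}\le C\,\|w\|_{H^s(\R)}\,\|w\|_{L^2(Q_\nu)} .
\]
This is also true for $d=0$. Summing over $\nu$ we get $|\int\varphi\,w\,P|\le C\int w^2\varphi$. Again \eqref{gron} follows from \eqref{main} and \eqref{low}. \qed

\end{document}
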